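\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\NSW}{\mathtt{NSW}}
\newcommand{\logNSW}{\mathtt{logNSW}}
\newcommand{\vare}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\cube}{\{\pm1\}^R}
\DeclareMathOperator*{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A $2/\sqrt3$ Inapproximability Bound for Nash Social Welfare\\ under Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming the unique games conjecture, we show that Nash social welfare under additive valuations is NP-hard to approximate within any constant below $2/\sqrt3\approx1.1547$. The previous best bound was $1.0761$ \cite{Vis26b}. We also give a matching algorithm for a class of instances with large and small goods that contains our hard instances, so $2/\sqrt3$ is the exact threshold for that class.
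\end{abstract}

\section{Introduction}

A set $G$ of indivisible goods is to be divided among a set $N$ of $n$ agents, and agent $i$ has an additive valuation $v_i:2^G\to\R_{\ge0}$. We seek an allocation $X=(X_1,\dots,X_n)$ that maximizes the Nash social welfare $\left(\prod_{i\in N}v_i(X_i)\right)^{1/n}$. This objective is a standard compromise between fairness and efficiency. Its maximizers are Pareto optimal and envy-free up to one good \cite{CKM19}.

The main computational question is how well it can be approximated. The first constant factor is due to \cite{CG18}. It was lowered to $e^{1/e}\approx1.445$ in \cite{BKV18}, and recently to $e^{1/e}-c$ with $c\approx10^{-80}$ in \cite{Vis26a}. Lower bounds are far from these values. The problem is APX-hard \cite{Lee17} and NP-hard to approximate within $\sqrt{8/7}\approx1.069$ \cite{GHM24}. Under the unique games conjecture, the bound rises to $\sqrt[3]{81/65}\approx1.076$ \cite{Vis26b}. None of these constants is known to be the right one.

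Our first result nearly doubles the logarithm of the best lower bound.

\begin{theorem}\label{thm:hard}
Assume the unique games conjecture. For every $\vare>0$, it is NP-hard to approximate the max Nash welfare under additive valuations within a factor of $2/\sqrt3-\vare$. This holds even if all agents who value a good value it equally, and even on $\delta$-diffuse instances for any fixed $\delta>0$.
\end{theorem}

A proof of the conjecture was released in September 2026 \cite{Ope26}. Given that result, Theorem~\ref{thm:hard} rules out such an approximation unless $\mathrm P=\mathrm{NP}$.

The class named in the theorem is defined in Section~\ref{sec:classes}. Informally, an instance is \emph{two-scale} if its goods are either very large or very small, and an optimal allocation gives at most one large good to each agent. It is \emph{diffuse} if, in addition, no single rival competes for a noticeable part of an agent's small goods. Our second result shows that the constant is exactly right for diffuse instances.

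\begin{theorem}\label{thm:algo}
Let $\delta\in(0,1/4]$ be rational. There is a randomized algorithm, running in time polynomial in the input size and $1/\delta$, with approximation ratio $\frac{2}{\sqrt3}\,e^{6\delta}$ on $\delta$-diffuse instances and $1.23\,e^{6\delta}$ on all $\delta$-two-scale instances. Both guarantees also hold for weighted Nash welfare.
\end{theorem}

These results have two consequences. First, a stronger hardness result must leave the diffuse setting, so it cannot come from a better dictator test of the kind used here. Second, weights do not change the threshold on diffuse instances.

We do not determine the threshold for general additive instances. It now lies between $2/\sqrt3$ and $e^{1/e}-c$.

\subsection{Overview of Proof}

Suppose there are $n/2$ large goods and every small good is wanted by two agents. Call an agent \emph{active} if it gets no large good. A small good is wasted when neither of its two agents is active. In the best case nothing is wasted. If the active agents form a random half, a quarter of the small goods are wasted, and the active agents lose a factor of $4/3$. They are half of the population, so the Nash welfare drops by $\sqrt{4/3}=2/\sqrt3$. We show that the best case cannot be told apart from the random one.

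\medskip\noindent\textbf{The Lower Bound.} We place agents at the points of a hypercube and put small goods between nearly antipodal points, as in the Max-Cut test of \cite{KKMO07}. If the active set is a dictator, almost nothing is wasted. The difficulty is that the majority function also wastes almost nothing. In \cite{Vis26b}, where every agent of the test values every large good, such functions are defeated by sharing each small good among four pairwise independent agents. This weakens the constant.

We use the large goods to exclude these functions instead. Each large good sits at a point of the hypercube and is valued only by agents within Hamming distance one. An optimal allocation gives the large goods to distinct agents. A dictator allows this, because every point is at most one step from its inactive side. Majority does not, because almost all points are far from its boundary. More generally, we show that any set of agents that can be matched to the large goods is nearly uncorrelated with every smooth function of low influence (Lemma~\ref{lem:key}). So an allocation that beats the random waste rate reveals an influential coordinate, from which we decode a labeling.

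\medskip\noindent\textbf{The Algorithm.} We solve a relaxation in which agent $i$ is active with probability $p_i$ and uses each small good with probability at most $p_i$. We allocate the large goods by dependent rounding and then divide the small goods optimally among the active agents. The value of this division is submodular in the active set, so we may analyze it as if agents became active independently.

The main step is to show that every small good can then be shared so that agent $i$, when active, keeps in expectation a fraction $(3/4)^{1/(2p_i)}$ of its share in the relaxation (Lemma~\ref{lem:share}). On a diffuse instance, utilities are concentrated. The expected logarithmic loss of agent $i$ is then $p_i\cdot\frac1{2p_i}\ln\frac43$, which equals $\ln(2/\sqrt3)$ for every value of $p_i$.

\subsection{Other Related Work}

The closest work is \cite{Vis26b}. It introduced dictator tests built from large and small goods, and the idea of measuring soundness by the small goods that are wasted on holders of large goods. We follow that plan and change the role of the large goods. Our decoding argument is that of \cite{KKMO07}, and applying hypercontractivity to derivatives goes back to \cite{KKL88}. That a matroid base constraint can force symmetric solutions is familiar from the value-oracle lower bounds of \cite{Von13}.

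Rounding large goods first and then reallocating small goods is an established approach. It has been used for max-min allocation \cite{AS10,SS18}, budgeted allocation \cite{KMN15} and Nash welfare \cite{Vis26a,CFH26}. Our comparison with independent rounding is the pipage argument of \cite{AS04,CCPV11}. Lemma~\ref{lem:share} is a non-uniform relative of the fair contention resolution of \cite{FV10}.

For weighted Nash welfare, the configuration LP gives an $(e^{1/e}+\vare)$-approximation \cite{FL25} and has integrality gap $e^{1/e}$ \cite{BFH26}. Without weights, its gap is at least $2^{1/4}\approx1.189$ \cite{BFH26}. For submodular valuations, the problem is hard to approximate within $e/(e-1)-\vare$ \cite{GKK23}.

\subsection{Organization}

Section~\ref{sec:prelims} collects definitions and known tools. Section~\ref{sec:cube} proves the lemma about matchings on the hypercube, and Section~\ref{sec:reduction} gives the reduction. Section~\ref{sec:share} shows how to share one small good, and Section~\ref{sec:algo} presents the algorithm. Section~\ref{sec:final} proves the two theorems.

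\section{Preliminaries}\label{sec:prelims}

We write $[k]=\{1,\dots,k\}$. Agents have positive rational weights $w_i$ that sum to one. We set
\[
\logNSW(X)=\sum_{i\in N}w_i\ln v_i(X_i),\qquad \NSW(X)=e^{\logNSW(X)} .
\]
The unweighted problem has $w_i=1/n$, and our hard instances are unweighted. The optimal log Nash welfare of an instance $\mathcal I$ is denoted $\logNSW(\mathcal I)$. We assume that it is finite, which can be tested by bipartite matching. An agent \emph{values} a good $g$ if $v_i(g)>0$, and we assume every good is valued by someone.

A fractional allocation $x$ has $x_{ig}\ge0$ and $\sum_ix_{ig}\le1$. We write $v_i(x_i)=\sum_gx_{ig}v_i(g)$. A randomized algorithm has ratio $r$ if the expected Nash welfare of its output is at least $1/r$ times the optimum.

\subsection{Two-Scale and Diffuse Instances}\label{sec:classes}

Suppose the input comes with a partition of $G$ into \emph{large} goods $L$ and \emph{small} goods $S$. Let $S_k$ be the set of small goods that agent $k$ values, and let $d_g$ be the number of agents who value $g$. Let
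\[
t_i=\sum_{g\in S}\frac{v_i(g)}{d_g}
\]
be the utility of agent $i$ when each small good is split equally among those who value it.

\begin{definition}
Consider the following properties.
\begin{description}
\item[Property A] For all $i\in N$ and $g\in L$, either $v_i(g)=0$ or $v_i(g)\ge v_i(S)/\delta$.
\item[Property B] In some optimal allocation, each agent has at most one large good that it values.
\item[Property C] For all $i\in N$ and $g\in S$ with $d_g\ge2$, we have $v_i(g)\le\delta^2t_i$.
\item[Property D] For all $i\in N$, we have $\sum_{k\ne i}v_i(S_k)^2\le\delta^4t_i^2$.
\end{description}
An instance is \emph{$\delta$-two-scale} if it has Properties A, B and C. It is \emph{$\delta$-diffuse} if it has Properties A, B and D.
\end{definition}

Property D implies Property C. Both classes grow with $\delta$.

\subsection{Unique Games}

A unique game is a bipartite multigraph $(V,E)$ without isolated vertices, together with a label set $[R]$. Each edge gives two oppositely directed \emph{arcs}. An arc $u\to v$ carries a permutation $\pi$ of $[R]$, and the reverse arc carries $\pi^{-1}$. A labeling $\Lambda:V\to[R]$ satisfies the arc if $\pi(\Lambda(u))=\Lambda(v)$. The \emph{value} of the game is the largest fraction of arcs satisfied by a labeling.

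\begin{conj}[\cite{Kho02}; see \cite{Ope26}]\label{conj:ugc}
For every $\eta>0$ there is an $R$ such that it is NP-hard to distinguish unique games on $R$ labels with value at least $1-\eta$ from those with value at most $\eta$.
\end{conj}

\subsection{Boolean Functions}

We use the notation of \cite{OD14}. Norms and expectations on $\cube$ refer to the uniform measure. The derivative of $h$ in coordinate $a$ is $D_ah(x)=\frac12\left(h(x^{a\to1})-h(x^{a\to-1})\right)$. The noise operator $T_\rho$ multiplies the Fourier coefficient $\hat h(J)$ by $\rho^{|J|}$. For $\rho\in(0,1)$, the noisy influence of coordinate $a$ is
\[
\Inf_a(h)=\|T_{\sqrt\rho}D_ah\|_2^2=\sum_{J\ni a}\rho^{|J|-1}\hat h(J)^2 .
\]

\begin{fact}\label{fact:inf}
$\Inf_a(h)$ is a convex function of $h$. If $|h|\le1$, then $\Inf_a(h)\le1$ and $\sum_a\Inf_a(h)\le1/(1-\rho)$.
\end{fact}

The last bound follows from Parseval's identity and $k\rho^{k-1}\le1/(1-\rho)$.

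\begin{fact}[Hypercontractivity {\cite[Chapter 9]{OD14}}]\label{fact:hyper}
For $\rho\in(0,1)$, $q=1+1/\rho$ and any $h$, we have $\|T_{\sqrt\rho}h\|_q\le\|h\|_2$.
\end{fact}

\subsection{Rounding}

\begin{lemma}[\cite{GKPS06,CCPV11}]\label{lem:dependent}
Let $z$ be a rational fractional matching between agents and goods, and let $p_i=1-\sum_gz_{ig}$. In polynomial time, one can sample a matching that contains each edge $(i,g)$ with probability $z_{ig}$ and has the following property. Let $U$ be the set of unmatched agents, and let $\widetilde U$ contain each agent $i$ independently with probability $p_i$. Then $\E[W(U)]\ge\E[W(\widetilde U)]$ for every submodular function $W$.
\end{lemma}
\begin{proof}
We run the dependent rounding of \cite{GKPS06}, which returns a matching with the stated marginals. Each of its steps changes $z$ by a mean-zero multiple of the alternating $\pm1$ vector on a cycle or a maximal path of fractional edges. Only the endpoints of a path change their degree. If both endpoints are agents, the path has even length and their degrees change by opposite amounts.

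Thus $p$ either stays fixed or makes a mean-zero move in a direction $e_i$ or $e_i-e_k$. The multilinear extension of $W$ is linear in the first kind of direction and convex in the second \cite{CCPV11}. Its expected value therefore never decreases. It starts at $\E[W(\widetilde U)]$ and ends at $W(U)$.
\end{proof}

\begin{fact}[\cite{LST90,BD05}]\label{fact:lst}
Given a fractional allocation $x$, one can find in polynomial time an allocation $X$ with $v_i(X_i)\ge v_i(x_i)-\max\{v_i(g):x_{ig}>0\}$ for every agent $i$. An empty maximum is zero.
\end{fact}

\subsection{The Constant $\alpha$}

Throughout, $\alpha=\ln\frac2{\sqrt3}=\frac12\ln\frac43\approx0.1438$.

\section{Matchings on the Hypercube}\label{sec:cube}

The following definition describes the sets of agents that can receive the large goods in our reduction.

\begin{definition}
A function $f:\cube\to[-1,1]$ is \emph{matchable} if there is a random pair $(x,y)$ of points such that
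\begin{enumerate}[(i)]
\item $y$ is uniform,
\item $\Pr[x=z]=(1-f(z))/2^R$ for every $z\in\cube$, and
\item $x$ and $y$ always differ in at most one coordinate.
\end{enumerate}
\end{definition}

By (ii), a matchable function has mean zero. Dictators are matchable. The next lemma shows that a matchable function can correlate with a smoothed function only if that function has an influential coordinate.

\begin{lemma}\label{lem:key}
For all $\rho\in(0,1)$ and $\delta>0$, there is a $\tau\in(0,1]$, independent of $R$, with the following property. If $f$ is matchable and $h:\cube\to[-1,1]$ has $\Inf_a(h)\le\tau$ for all $a$, then
\[
\left|\E_z\big[f(z)\,(T_\rho h)(-z)\big]\right|\le\delta .
\]
\end{lemma}
\begin{proof}
Let $\varphi(z)=(T_\rho h)(-z)$, and let $(x,y)$ be the pair for $f$. By (i) and (ii),
\[
\E[\varphi(y)-\varphi(x)]=\E_z[\varphi(z)]-\E_z[(1-f(z))\varphi(z)]=\E_z[f(z)\varphi(z)] .
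\]
By (iii), $|\varphi(y)-\varphi(x)|\le2\max_a|D_a\varphi(y)|$. Put $q=1+1/\rho$, so that $q>2$. Since $y$ is uniform, Jensen's inequality gives
\[
\left|\E_z[f(z)\varphi(z)]\right|\le2\,\E_y\Big[\max_a|D_a\varphi(y)|\Big]\le2\Big(\sum_a\|D_a\varphi\|_q^q\Big)^{1/q}.
\]
We have $D_aT_\rho h=\rho\,T_{\sqrt\rho}T_{\sqrt\rho}D_ah$. Fact~\ref{fact:hyper} therefore gives $\|D_a\varphi\|_q\le\Inf_a(h)^{1/2}$. By Fact~\ref{fact:inf},
\[
\sum_a\|D_a\varphi\|_q^q\le\tau^{q/2-1}\sum_a\Inf_a(h)\le\frac{\tau^{q/2-1}}{1-\rho}.
\]
As $q>2$, the right side tends to zero with $\tau$.
\end{proof}

\section{The Reduction}\label{sec:reduction}

Fix $\delta\le1/4$ such that $1/\delta$ is an integer, and set
\[
M=1/\delta,\qquad\rho=1-\delta,\qquad K=2/\delta^4 .
\]
Let $\tau$ be given by Lemma~\ref{lem:key}, and let $\eta=\delta^2\tau^2/16$. Let $R$ be given by Conjecture~\ref{conj:ugc} for this $\eta$. From a unique game on $R$ labels we build an unweighted instance $\mathcal I$. For a vertex $u$, let $k_u=K\deg(u)$.

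\begin{description}
\item[Agents] There is an agent $(u,x,c)$ for every $u\in V$, $x\in\cube$ and $c\in[2k_u]$.

\item[Large goods] There is a large good $(u,y,c)$ for every $u\in V$, $y\in\cube$ and $c\in[k_u]$. It is worth $M$ to each agent $(u,x,c')$ such that $x$ and $y$ differ in at most one coordinate, and zero to all others. There are $n/2$ large goods.

\item[Small goods] Sample an ordered pair of agents $(i,j)$ as follows. Choose a uniform arc $u\to v$, with permutation $\pi$, and a uniform $x\in\cube$. Independently for each $a\in[R]$, set $y_{\pi(a)}=-x_a$ with probability $(1+\rho)/2$ and $y_{\pi(a)}=x_a$ otherwise. Let $i=(u,x,c)$ and $j=(v,y,c')$ with $c$ and $c'$ uniform. Let $\mu(i,j)$ be the probability of this pair. Whenever $\mu(i,j)>0$, there is a small good $g_{ij}$ worth $\frac n2\mu(i,j)$ to $i$ and to $j$, and zero to all others.
\end{description}

The construction takes polynomial time, since $R$ and $K$ are constants. The distribution $\mu$ is symmetric. Its marginals are uniform, because the number of agents at a vertex is proportional to its degree. Hence $v_i(S)=1$ and $t_i=1/2$ for every agent $i$, and the values of the small goods add up to $n/2$.

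In an allocation, we call an agent \emph{active} if it has no large good, and \emph{inactive} otherwise.

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
For every game, $\mathcal I$ has an allocation of positive Nash welfare that gives the large goods to distinct agents who value them. If the game has value at least $1-\eta$, then $\logNSW(\mathcal I)\ge\frac12\ln M-\delta$.
\end{lemma}
\begin{proof}
Fix any labeling $\Lambda$, and consider a large good $(u,y,c)$. If $y_{\Lambda(u)}=-1$, give it to agent $(u,y,c)$. Otherwise give it to agent $(u,y',k_u+c)$, where $y'$ is $y$ with coordinate $\Lambda(u)$ flipped. Every agent $(u,x,c)$ with $x_{\Lambda(u)}=-1$ receives exactly one large good, and the other agents are active.

Give $g_{ij}$ to $i$ if $i$ is active, and to $j$ otherwise. An active agent $i$ loses only the goods $g_{ji}$ with $j$ active. Its utility is therefore $1-\beta_i/2$, where $\beta_i=\Pr_\mu[j\text{ is active}\mid i]$. This is at least $1/2$, which proves the first claim.

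Now let $\Lambda$ satisfy a $1-\eta$ fraction of the arcs. Under $\mu$, the event that $i$ is active is independent of the arc. If the arc is satisfied and $i$ is active, then $j$ is active with probability $(1-\rho)/2$. So the average of $\beta_i$ over the active agents is at most $\eta+\delta/2\le2\delta$. Half of the agents are active, and $\ln(1-\beta/2)\ge-\beta$ for $\beta\in[0,1]$. The second claim follows.
\end{proof}

\subsection{Structure of Optimal Allocations}

\begin{lemma}\label{lem:structure}
Every optimal allocation of $\mathcal I$ gives the large goods to $n/2$ distinct agents who value them. Moreover, $\mathcal I$ is $\delta$-diffuse.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:complete}, all utilities in an optimal allocation are positive. So each large good is held by an agent who values it, as otherwise reassigning it would increase the Nash welfare.

Suppose some agent has two large goods. Form a matching by pairing each inactive agent with one of its large goods. Some large good $g$ is left out, and its holder $i$ has another one. Lemma~\ref{lem:complete} gives a matching that covers all the large goods, so there is an augmenting path from $g$ to an active agent $j$. Move the large goods along this path. Agent $i$ has one large good fewer, agent $j$ gains one, and all other utilities stay the same. The utility of $i$ falls by a factor of at most $2$. The utility of $j$ was at most $1$, so it rises by a factor of at least $1+M>2$. This contradicts optimality and proves the first claim, which includes Property B.

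Property A holds because $M=v_i(S)/\delta$. For Property D, note that $v_i(S_k)=\Pr_\mu[j=k\mid i]$ for $k\ne i$. These numbers sum to one. Each is at most $1/(2K)$, because $c'$ is uniform on at least $2K$ values. Hence $\sum_{k\ne i}v_i(S_k)^2\le1/(2K)=\delta^4t_i^2$.
\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem:sound}
If the game has value at most $\eta$, then $\logNSW(\mathcal I)\le\frac12\ln M-\alpha+\delta$.
\end{lemma}
\begin{proof}
Fix an optimal allocation. For each vertex $u$, define $f_u:\cube\to[-1,1]$ so that a fraction $(1-f_u(x))/2$ of the agents $(u,x,\cdot)$ are inactive.

Choose a uniform large good $(u,y,c)$ at $u$, and let $(u,x,c')$ be its holder. By Lemma~\ref{lem:structure}, the pair $(x,y)$ shows that $f_u$ is matchable. In particular, $f_u$ has mean zero. In the experiment that defines $\mu$, both $x$ and $y$ are uniform given the arc. Therefore
\begin{equation}\label{eq:waste}
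\Pr_\mu[i\text{ and }j\text{ are inactive}]=\E_\mu\left[\frac{1-f_u(x)}2\cdot\frac{1-f_v(y)}2\right]=\frac{1+\E_\mu[f_u(x)f_v(y)]}4 .
\end{equation}

For an arc $e=(u\to v)$ with permutation $\pi$, let $f_e(x)=f_v(x')$, where $x'_{\pi(a)}=x_a$. Then $\Inf_a(f_e)=\Inf_{\pi(a)}(f_v)$. Let $h_u$ be the average of $f_e$ over the arcs leaving $u$. With $u$ drawn in proportion to its degree,
\begin{equation}\label{eq:corr}
\E_\mu[f_u(x)f_v(y)]=\E_u\E_x\big[f_u(x)\,(T_\rho h_u)(-x)\big].
\end{equation}
Call $u$ \emph{influential} if $\Inf_{a_u}(h_u)>\tau$ for some label $a_u$. Let $\theta$ be the probability that $u$ is influential. We claim that $\theta\le\delta$.

For each vertex $v$, let $A_v=\{b:\Inf_b(f_v)\ge\tau/2\}$. By Fact~\ref{fact:inf}, $|A_v|\le2/(\tau\delta)$. If $u$ is influential, convexity shows that $\Inf_{\pi(a_u)}(f_v)$ has average more than $\tau$ over the arcs leaving $u$. Influences are at most one, so $\pi(a_u)\in A_v$ for at least a $\tau/2$ fraction of these arcs.

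Now label the vertices independently. With probability $1/2$, a vertex $v$ takes the label $a_v$. Otherwise it takes a uniform label from $A_v$. It takes an arbitrary label if the chosen option is unavailable. The expected fraction of satisfied arcs is at least
\[
\theta\cdot\frac\tau2\cdot\frac14\cdot\frac{\tau\delta}2=\frac{\theta\tau^2\delta}{16}.
\]
This is at most $\eta=\delta^2\tau^2/16$, which proves the claim.

By Lemma~\ref{lem:key}, the inner expectation in \eqref{eq:corr} is at least $-\delta$ when $u$ is not influential. It is always at least $-1$. So \eqref{eq:corr} is at least $-2\delta$, and \eqref{eq:waste} is at least $\frac14-\frac\delta2$.

A good $g_{ij}$ with $i$ and $j$ inactive is worthless to every active agent. The $n/2$ active agents therefore have total utility at most $\frac n2\left(\frac34+\frac\delta2\right)$. Each inactive agent has utility at most $M+1$. By the AM-GM inequality,
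\[
\logNSW(\mathcal I)\le\frac12\ln(M+1)+\frac12\ln\left(\frac34+\frac\delta2\right)\le\frac12\ln M+\frac\delta2-\alpha+\frac\delta3 .\qedhere
\]
\end{proof}

\section{Sharing a Small Good}\label{sec:share}

We now turn to the upper bound. Define
\[
s(p)=e^{-\alpha/p}=(3/4)^{1/(2p)}\qquad\text{for }p\in(0,1].
\]
The next inequality is tight when there are two agents with $x_i=p_i=1/2$, which is the situation in our reduction.

\begin{lemma}\label{lem:hall}
Let $p_1,\dots,p_k\in(0,1]$ and $0\le x_i\le p_i$, with $\sum_ix_i\le1$. Then
\[
\sum_ix_i\,s(p_i)\le1-\prod_i(1-p_i).
\]
\end{lemma}
\begin{proof}
Let $c=s'(1/2)=3\alpha\approx0.4315$ and $b=\frac34-\frac c2$. The line $b+cp$ is tangent to $s$ at $p=1/2$. The function $s$ is concave for $p\ge\alpha/2$, and $s(p)\le e^{-2}<b$ for smaller $p$. So $s(p)\le b+cp$ throughout, and it suffices to show that
\[
\Gamma:=1-\prod_i(1-p_i)-\sum_ix_i(b+cp_i)\ge0 .
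\]

\emph{Reduction to $x=p$.} Order the agents so that $p_1\ge\dots\ge p_k$. For fixed $p$, the value $\Gamma$ is smallest when $x$ is filled greedily in this order. Deleting the agents with $x_i=0$ can only decrease $\Gamma$. We may thus assume that $x_i=p_i$ for $i<k$, and that either $x_k=p_k$ or $x_k=1-\sum_{i<k}p_i<p_k$. In the second case,
\[
\frac{\partial\Gamma}{\partial p_k}=\prod_{i<k}(1-p_i)-cx_k\ge1-\sum_{i<k}p_i-cx_k\ge0,
\]
so we may lower $p_k$ to $x_k$. Hence we may assume that $x=p$ and $\sigma:=\sum_ip_i\le1$.

\emph{Reduction to $\sigma=1$.} Replace $x=p$ by $\lambda p$. For $\lambda\in[0,1/\sigma]$, the resulting value of $\Gamma$ is concave in $\lambda$ and vanishes at $\lambda=0$. It is therefore enough to treat $\lambda=1/\sigma$, so we may assume that $\sigma=1$.

\emph{The case $\sigma=1$.} Let $e_j$ be the elementary symmetric polynomials of $p$, and let $P_j=\sum_ip_i^j$. Then $P_2=1-2e_2$ and $4e_4\le e_1e_3=e_3$. The Bonferroni inequality gives $1-\prod_i(1-p_i)\ge1-e_2+e_3-e_4$. Hence
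\[
\Gamma\ge1-e_2+\frac34e_3-b-c(1-2e_2)=\frac34e_3-(1-2c)\left(e_2-\frac14\right).
\]
Note that $0<1-2c<1/4$. If $e_2\le1/4$, we are done. Otherwise, Newton's identity and the Cauchy--Schwarz bound $P_3\ge P_2^2$ give
\[
6e_3=1-3P_2+2P_3\ge(1-P_2)(1-2P_2)=2e_2(4e_2-1).
\]
Thus $\frac34e_3\ge e_2\left(e_2-\frac14\right)\ge\frac14\left(e_2-\frac14\right)$, and $\Gamma\ge0$.
\end{proof}

\begin{lemma}\label{lem:share}
Let $p$ and $x$ be as in Lemma~\ref{lem:hall}, and let $\widetilde U\subseteq[k]$ contain each $i$ independently with probability $p_i$. There are shares $\xi_i(T)\ge0$, for $T\subseteq[k]$, such that $\sum_i\xi_i(T)\le1$, $\xi_i(T)=0$ for $i\notin T$, and
\[
\E\big[\xi_i(\widetilde U)\mid i\in\widetilde U\big]=s(p_i)\,\frac{x_i}{p_i}\qquad\text{for all }i.
\]
\end{lemma}
\begin{proof}
Consider a transportation problem in which each set $T$ has supply $\Pr[\widetilde U=T]$ and may ship to its members, and agent $i$ has demand $x_is(p_i)$. The sets that can ship to a group $A$ of agents have total supply $1-\prod_{i\in A}(1-p_i)$. By Lemma~\ref{lem:hall} applied to $A$, this is at least the demand of $A$. So all demands can be met, by the max-flow min-cut theorem. Let $\xi_i(T)$ be the fraction of the supply of $T$ that is shipped to $i$, and let it be zero if $T$ has no supply.
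\end{proof}

We use these shares only in the analysis. The algorithm does not compute them.

\section{The Main Algorithm}\label{sec:algo}

In this section, $\mathcal I$ is a $\delta$-two-scale instance with arbitrary weights, and $\delta\le1/4$. Let $N_+$ be the set of agents with $t_i>0$. The algorithm has three steps.

\subsection{Step 1: The Relaxation}

We use a variable $z_{ig}\ge0$ for each large good $g$ that $i$ values, and a variable $x_{ig}\ge0$ for each small good $g$ that $i$ values. The constraints are
\begin{equation}\label{eq:constraints}
p_i+\sum_{g\in L}z_{ig}=1,\qquad p_i\ge0,\qquad x_{ig}\le p_i,\qquad\sum_iz_{ig}\le1,\qquad\sum_ix_{ig}\le1,
\end{equation}
together with $p_i=0$ for $i\notin N_+$. The objective is
\[
\Psi=\sum_iw_i\sum_{g\in L}z_{ig}\ln v_i(g)+\sum_{i:\,p_i>0}w_i\,p_i\ln\frac{v_i(x_i)}{p_i}.
\]

\begin{lemma}\label{lem:relax}
A rational solution of \eqref{eq:constraints} with $\Psi\ge\logNSW(\mathcal I)-3\delta$ can be found in polynomial time.
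\end{lemma}
\begin{proof}
For $i\in N_+$, take a geometric sequence of levels $r$ with ratio $1+\delta$, running from the smallest positive value of a small good up to $v_i(S)$. Write $p_i=\sum_rp_{ir}$ and $x_{ig}=\sum_rx_{irg}$ with nonnegative variables, and require
\[
x_{irg}\le p_{ir},\qquad\sum_gx_{irg}v_i(g)\ge r\,p_{ir}.
\]
In the objective, replace $p_i\ln(v_i(x_i)/p_i)$ by $\sum_rp_{ir}\ln r$. By concavity of the logarithm, this does not increase it. Round every logarithm down to a rational number, with error at most $\delta$. We obtain a linear program of polynomial size.

Take the allocation from Property B, and remove the small goods of every agent who has a large good that it values. By Property A, this costs at most $\ln(1+\delta)\le\delta$. Rounding the other agents' utilities down to levels costs at most $\delta$, and so does rounding the logarithms. So the linear program has value at least $\logNSW(\mathcal I)-3\delta$.
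\end{proof}

From now on, $(z,p,x)$ denotes this solution.

\subsection{Step 2: Allocating the Large Goods}

We apply Lemma~\ref{lem:dependent} to $z$ and give each matched agent its large good. Let $U$ be the set of unmatched agents. Agent $i$ lies in $U$ with probability $p_i$, so $U\subseteq N_+$.

\subsection{Step 3: Allocating the Small Goods}

For $T\subseteq N_+$, define
\[
W(T)=\max_\xi\ \sum_{i\in T}w_i\ln\big(\delta t_i+(1-\delta)v_i(\xi_i)\big),
\]
where $\xi$ ranges over the fractional allocations of $S$ to the agents of $T$. This is the Eisenberg--Gale program of a linear Fisher market in which each agent has one extra private good, of value $\delta t_i$. It can be solved exactly in polynomial time \cite{DPSV08}.

We compute a maximizer $\xi$ for $T=U$. We then give each $i\in U$ the fraction $\delta/d_g+(1-\delta)\xi_{ig}$ of each small good $g$ that it values. This is a valid fractional allocation, and it gives $i$ the utility $u_i=\delta t_i+(1-\delta)v_i(\xi_i)$.

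Finally, we give each small good with $d_g=1$ entirely to the agent who values it, and we round the other small goods with Fact~\ref{fact:lst}. By Property C, agent $i\in U$ loses at most $\delta^2t_i\le\delta u_i$. The resulting allocation $X$ therefore satisfies
\begin{equation}\label{eq:output}
\E[\logNSW(X)]\ge\sum_iw_i\sum_{g\in L}z_{ig}\ln v_i(g)+\E[W(U)]+\ln(1-\delta).
\end{equation}

\subsection{Analysis}

It remains to bound $\E[W(U)]$. We first show that Lemma~\ref{lem:dependent} applies to $W$.

\begin{lemma}\label{lem:submodular}
The function $W$ is submodular.
\end{lemma}
\begin{proof}
For $w,u>0$ we have $w\ln u=\min_{\lambda>0}\left(\lambda u-w-w\ln(\lambda/w)\right)$. Substitute this for each term in the definition of $W$. The resulting expression is affine in $\xi$ and convex in the multipliers $\lambda_i$, and $\xi$ ranges over a compact convex set. By the minimax theorem, $W(T)$ is the infimum of
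\[
\Phi(\lambda)=\sum_{i:\,\lambda_i>0}\left(\lambda_i\delta t_i-w_i-w_i\ln\frac{\lambda_i}{w_i}\right)+(1-\delta)\sum_{g\in S}\max_i\lambda_iv_i(g)
\]
over the nonnegative vectors $\lambda$ with support $T$.

Let $\lambda$ and $\lambda'$ have supports $T$ and $T'$. Their coordinatewise maximum $\lambda\vee\lambda'$ has support $T\cup T'$, and their minimum $\lambda\wedge\lambda'$ has support $T\cap T'$. Replacing the pair $(\lambda,\lambda')$ by $(\lambda\vee\lambda',\lambda\wedge\lambda')$ preserves the total of the first sum, since it only swaps coordinates between the two vectors.

Now fix a good $g$, and compare its terms for $\lambda$ and $\lambda'$. Its term for $\lambda\vee\lambda'$ is the larger of the two, and its term for $\lambda\wedge\lambda'$ is at most the smaller. Hence
\[
\Phi(\lambda\vee\lambda')+\Phi(\lambda\wedge\lambda')\le\Phi(\lambda)+\Phi(\lambda').
\]
Taking infima over $\lambda$ and $\lambda'$ completes the proof.
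\end{proof}

Let $\widetilde U$ contain each agent $i$ independently with probability $p_i$, and let
\[
\Psi_S=\sum_{i:\,p_i>0}w_i\,p_i\ln\frac{v_i(x_i)}{p_i}
\]
be the part of $\Psi$ that comes from small goods. Given any rule $\xi(\widetilde U)$ for dividing the small goods among the agents of $\widetilde U$, put $Y_i=\delta t_i+(1-\delta)v_i(\xi_i(\widetilde U))$. Write $\E_i$ for expectation conditioned on $i\in\widetilde U$. By the definition of $W$,
\begin{equation}\label{eq:rule}
\E[W(\widetilde U)]\ge\sum_{i:\,p_i>0}w_i\,p_i\,\E\nolimits_i[\ln Y_i].
\end{equation}

\begin{lemma}\label{lem:diffuse}
If $\mathcal I$ is $\delta$-diffuse, then $\E[W(\widetilde U)]\ge\Psi_S-\alpha+\ln(1-\delta)-\delta^2/8$.
\end{lemma}
\begin{proof}
Divide each small good $g$ by the rule of Lemma~\ref{lem:share}, applied to the agents $k$ who value $g$ and have $p_k>0$. Fix an agent $i$ with $p_i>0$. Then
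\[
m_i:=\E\nolimits_i[Y_i]\ge(1-\delta)\,s(p_i)\,\frac{v_i(x_i)}{p_i}.
\]
Changing whether another agent $k$ lies in $\widetilde U$ affects only the goods in $S_k$, so it changes $Y_i$ by at most $v_i(S_k)$. By the Efron--Stein inequality and Property D,
\[
\E\nolimits_i\big[(Y_i-m_i)^2\big]\le\frac14\sum_{k\ne i}v_i(S_k)^2\le\frac{\delta^4t_i^2}4 .
\]
Both $Y_i$ and $m_i$ are at least $\delta t_i$, so Taylor's theorem gives
\[
\ln Y_i\ge\ln m_i+\frac{Y_i-m_i}{m_i}-\frac{(Y_i-m_i)^2}{2\delta^2t_i^2}.
\]
Hence $\E_i[\ln Y_i]\ge\ln m_i-\delta^2/8$. Substitute this into \eqref{eq:rule}, and use $p_i\ln s(p_i)=-\alpha$ and $\sum_iw_i=1$.
\end{proof}

Without Property D the utilities need not be concentrated, and we use proportional sharing instead.

\begin{lemma}\label{lem:twoscale}
For every $\delta$-two-scale instance, $\E[W(\widetilde U)]\ge\Psi_S-0.205+\ln(1-\delta)$.
\end{lemma}
\begin{proof}
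For $p_i>0$, let $y_{ig}=x_{ig}/p_i\le1$. Let $\ell_g=\sum_{k\in\widetilde U}y_{kg}$, and give each $i\in\widetilde U$ with $y_{ig}>0$ the fraction $y_{ig}/\ell_g$ of good $g$. We have
\[
\E\nolimits_i[\ell_g]\le y_{ig}+1-x_{ig}=1+y_{ig}(1-p_i)\le2-p_i .
\]
We apply Jensen's inequality twice, first to the average over goods and then to $\E_i$:
\begin{align*}
\E\nolimits_i\left[\ln\sum_{g:\,y_{ig}>0}\frac{y_{ig}v_i(g)}{\ell_g}\right]
&\ge\ln v_i(y_i)-\sum_{g:\,y_{ig}>0}\frac{y_{ig}v_i(g)}{v_i(y_i)}\,\E\nolimits_i[\ln\ell_g]\\
&\ge\ln\frac{v_i(x_i)}{p_i}-\ln(2-p_i).
\end{align*}
The tangent at $p=1/2$ gives $\ln(2-p)\le0.739-\frac23p$. Hence $p\ln(2-p)\le\frac38(0.739)^2<0.205$ for $p\in[0,1]$. The lemma now follows from \eqref{eq:rule}.
\end{proof}

\section{Putting the Pieces Together}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Run the reduction of Section~\ref{sec:reduction} with a parameter $\delta'\le\delta$ small enough that $e^{\alpha-2\delta'}>2/\sqrt3-\vare$. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the optimal Nash welfare in the two cases of Conjecture~\ref{conj:ugc} differs by a factor of at least $e^{\alpha-2\delta'}$. A $(2/\sqrt3-\vare)$-approximation would therefore distinguish them.

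By Lemma~\ref{lem:structure}, the instance is $\delta'$-diffuse, and hence $\delta$-diffuse. By construction, all agents who value a good value it equally.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Lemmas~\ref{lem:dependent} and~\ref{lem:submodular} give $\E[W(U)]\ge\E[W(\widetilde U)]$. For a $\delta$-diffuse instance, we combine \eqref{eq:output} with Lemmas~\ref{lem:relax} and~\ref{lem:diffuse}. Since $\delta\le1/4$,
\[
\E[\logNSW(X)]\ge\logNSW(\mathcal I)-\alpha-3\delta+2\ln(1-\delta)-\frac{\delta^2}8\ge\logNSW(\mathcal I)-\alpha-6\delta .
\]
For a $\delta$-two-scale instance, Lemma~\ref{lem:twoscale} gives the same bound with $0.205<\ln1.23$ in place of $\alpha$. In both cases, Jensen's inequality gives $\E[\NSW(X)]\ge\exp\left(\E[\logNSW(X)]\right)$, which is the claimed ratio. All three steps run in time polynomial in the input size and $1/\delta$.
\end{proof}

\begin{remark}
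We do not know whether $2/\sqrt3$ can be achieved on all additive instances, or even on all two-scale instances. The configuration LP has integrality gap at least $2^{1/4}>2/\sqrt3$ \cite{BFH26}. So an algorithm for the general problem that matches Theorem~\ref{thm:hard} would have to be analyzed against a stronger bound on the optimum.
\end{remark}

\end{document}
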